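\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\new}[1]{{\bf #1}}
\newcommand\eps{\epsilon}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\htop{h_{\operatorname{top}}}
\newcommand\Fix{\operatorname{Fix}}

\begin{document}

\title[Counting Returns of Piecewise Affine Homeomorphisms]{A Counting Proof of
Buzzi's Finiteness Theorem for Piecewise Affine Surface Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Buzzi's theorem that a piecewise affine homeomorphism
of a compact surface with positive entropy $h$ has only finitely many ergodic
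measures of maximal entropy. No Markov structure is built. Instead we compare two
counts. A family of freely concatenable itineraries has at most $e^{nh}$ members
of length $n$. By Kac's formula and Jensen's inequality, each maximal entropy
measure uses up a definite fraction of that amount, on average over $n$. The
multiplicative lower bound for periodic points follows from the same estimates.
\end{abstract}

\keywords{Measures of maximal entropy; piecewise affine maps; return times;
periodic points.}

\maketitle

\section{Introduction}

A uniformly hyperbolic system has finitely many ergodic measures of maximal
entropy. In low dimension, positive entropy can often replace uniform
hyperbolicity in this statement. This was shown by Hofbauer \cite{Hofbauer} for
piecewise monotone interval maps, by Buzzi \cite{Buzzi} for piecewise affine
surface homeomorphisms, and by Buzzi, Crovisier and Sarig \cite{BCS} for
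$C^\infty$ surface diffeomorphisms. Each of these proofs represents the dynamics
by a countable state Markov shift, whose irreducible components carry at most one
maximal entropy measure each \cite{Gurevic}.

Obtaining this representation is the bulk of \cite{Buzzi}. It takes arrays of
rectangles with small holes, a periodic extension, a selection of admissible
strips, an entropy bound for orbits with long return times, and a lifting theorem
for towers. Sarig's coding \cite{Sarig} has since been extended to maps with
singularities \cite{LM,LOP}, but this too is a long construction, and it requires
control of the recurrence to the singularities.

Here we prove Buzzi's theorem directly, by counting itineraries. The proof uses
classical ergodic theory, convexity and Brouwer's fixed point theorem. No result
of \cite{Buzzi} is assumed.

\subsection{Definitions and Statements}

The setting is that of \cite{Buzzi}. A compact surface $M$, with or without
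boundary, is \new{affine} if it has an atlas of charts onto open subsets of
$[0,\infty)^2$ whose transition maps are locally affine. A homeomorphism
$T:M\to M$ is \new{piecewise affine} if $M$ is a finite union of closed polygons
with disjoint interiors, such that each polygon and its image lie in charts in
which the restriction of $T$ is affine.

Fix a distance $d$ on $M$. An \new{$(\eps,n)$-ball} is a set
$\{y:d(T^kx,T^ky)<\eps\text{ for }0\leq k\leq n\}$. If $r(\eps,n,Y)$ is the least
number of these needed to cover $Y\subset M$, then
$$
  h(T,Y):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log r(\eps,n,Y)
  \quad\text{and}\quad \htop(T):=h(T,M).
$$
A \new{maximum measure} is an ergodic invariant Borel probability measure $\mu$
whose entropy $h(T,\mu)$ equals $\htop(T)$.

\begin{theorem}[Buzzi]\label{thm-main}
A piecewise affine homeomorphism $T$ of a compact affine surface with
$\htop(T)>0$ has a finite, nonzero number of maximum measures.
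\end{theorem}

The periodic point estimate of \cite{Buzzi} comes with little extra work.

\begin{proposition}[Buzzi]\label{prop-periodic}
Under the same assumptions, there is an integer $p\geq1$ such that
$$
  \liminf_{n\to\infty,\;p|n}e^{-n\htop(T)}\,\#\Fix(T^n)>0.
$$
\end{proposition}

From now on $T$ is as in Theorem \ref{thm-main} and $h:=\htop(T)>0$.

\subsection{Outline of the Proof}

In Section \ref{sec-pointwise} we partition $M$ into convex cells. We then find a
set $K$ on which the stable and unstable manifolds are long, uniformly transverse
segments, and whose mass is bounded below for all maximum measures.

In Section \ref{sec-strips} we cut $K$ into finitely many small pieces. Long
itineraries that start and end in a given piece can be concatenated at will, so
there are \emph{at most} $e^{nh}$ of length $n$.

Section \ref{sec-returns} contains the key point. If $\mu$ is a maximum measure
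and $E$ is any Borel set, then \emph{at least} $\mu(E)^2e^{nh}$ itineraries of
length $n$ start and end in $E$, on average over $n$.

Distinct measures have distinct typical itineraries. Hence a piece of $K$ can
receive mass greater than $m$ from at most $m^{-2}$ maximum measures. This is
carried out in Section \ref{sec-main}. The Appendix states the classical facts
about entropy and return times that we use.

\subsection{Some Comments}

The statements of Section \ref{sec-pointwise} and the main ideas of their proofs
are those of \cite[Section 2]{Buzzi}, where the multiplicity bound is credited to
Newhouse (see also \cite{IS} for the entropy formula). We shorten the proofs by
making edges and vertices into cells, so that every point has an itinerary. The
convexity argument in Lemma \ref{lem-build} comes from
\cite[Section 3.2]{Buzzi}. Concatenating the returns to a small piece of a
hyperbolic block goes back to Katok \cite{Katok}, and Lemma \ref{lem-close} is a
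simple case of the method of Easton's windows, or covering relations \cite{ZG}.

Comparing upper and lower counting bounds is Bowen's approach to uniqueness
\cite{Bowen}, extended to non-uniform settings by Climenhaga and Thompson
\cite{CT}. The result closest to our argument is Pavlov's uniqueness criterion
\cite{Pavlov}, which also uses concatenable words of positive measure. Its lower
count, however, is derived from the assumption that the \emph{total} number of
words of length $n$ is $O(e^{nh})$. A bound of this kind is also central to the
work on dispersing billiards \cite{BD,CD}. We have no such bound here, and the
outline in \cite{Buzzi} sets a direct argument aside because it seemed to need
multiplicative estimates.

Proposition \ref{prop-count} supplies a multiplicative estimate with no hypothesis
beyond ergodicity. Its proof is akin to the familiar use of Abramov's formula for
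induced maps, but we have not found the statement in the literature. It frees us
from decomposing orbits into strips in a unique way, which is the main difficulty
in \cite{Buzzi}. The price is that we do not obtain a Markov model, nor the
approximation by subshifts of finite type that Buzzi deduces from it.

\section{Pointwise Estimates}\label{sec-pointwise}

\subsection{Cells and Cylinders}

Let $\delta>0$ be such that every subset of $M$ of diameter less than $\delta$
lies in a chart. Cut the polygons defining $T$ into finitely many triangles
$\Delta$ such that $\Delta$ and $T\Delta$ have diameter less than $\delta/2$. The
\new{cells} are the open triangles, the vertices, and the open segments into which
the vertices cut the sides. They form a finite partition $P$ of $M$. An
\new{$n$-cylinder} is a non-empty element of
$$
  P_n:=P\vee T^{-1}P\vee\dots\vee T^{-n}P.
$$
We write $P(x)$ and $P_n(x)$ for the cell and the $n$-cylinder containing $x$.

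Send each cell into $\RR^2$ by the chart of a triangle containing it, and translate
the images to make them disjoint. This identifies $M$, as a Borel space, with a
bounded subset of $\RR^2$. \emph{Convexity, angles and the length $|\cdot|$ will
refer to this planar model.} On each cell, the map back to $(M,d)$ is uniformly
continuous.

Let $A\subset\Delta$ and $B\subset\Delta'$ be cells with $TA\cap B\neq\emptyset$.
Then $T\Delta\cup\Delta'$ lies in a single chart. So there is an affine
automorphism $F_{AB}$ of $\RR^2$ such that
$$
  A\cap T^{-1}B=A\cap F_{AB}^{-1}B\quad\text{and}\quad T=F_{AB}
  \text{ on this set.}
$$
For $x$ in this set, let $D(x)$ be the linear part of $F_{AB}$. By induction, each
$n$-cylinder is convex and open in its affine span, and on it each of
$T,\dots,T^n$ agrees with an affine automorphism. These facts, and all the results
of this section, hold equally for $T^{-1}$ with the same partition.

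\begin{lemma}\label{lem-mult}
There are $C\geq1$ and numbers $r_n>0$, $n\geq1$, such that every $d$-ball of
radius $r_n$ meets at most $Cn$ $n$-cylinders.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the sides of the triangles and $\sigma$ the number of
these sides. Note that $\partial M\subset\Gamma$. Near any point $y$, the set
$\Gamma\setminus\{y\}$ consists of at most $2\sigma$ segments issued from $y$, each
inside one cell. The piecewise affine homeomorphism $T^{-k}$ takes short segments
issued from $T^kx$ to segments issued from $x$. Hence the sets $T^{-k}\Gamma$,
$0\leq k\leq n$, cut a small enough disk around $x$ along at most $2\sigma(n+1)$
radii. The center, each of these radii and each sector between them lies in a
single $n$-cylinder. So $x$ has a neighborhood meeting at most $9\sigma n$
$n$-cylinders, and compactness provides $r_n$.
\end{proof}

\begin{lemma}\label{lem-cover}
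For each $\eps>0$ there is $C_\eps$ such that, for all $n$, every $n$-cylinder is
covered by at most $C_\eps$ $(\eps,n)$-balls.
\end{lemma}

\begin{proof}
Choose $\eps'>0$ such that $|x-y|\leq\eps'$ implies $d(x,y)<\eps$ for $x,y$ in the
same cell. On an $n$-cylinder, the distance $\max_{0\leq k\leq n}|T^kx-T^ky|$ comes
from a norm on $\RR^2$, and it is bounded by the largest diameter $R$ of a cell.
Comparing areas of balls for this norm shows that a maximal $\eps'$-separated
subset of the cylinder has at most $(1+2R/\eps')^2$ points. The $(\eps,n)$-balls
at these points cover the cylinder.
\end{proof}

\begin{proposition}\label{prop-entropy}
We have $\lim_n\frac1n\log\#P_n=h$. Maximum measures exist, and each of them
satisfies $h(T,\mu,P)=h$.
\end{proposition}

\begin{proof}
The limit exists by subadditivity and is at least $h$ by Lemma \ref{lem-cover}.
The cylinder $P_{kn}(y)$ is determined by the $P_n(T^{jn}y)$, $0\leq j<k$. So, by
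Lemma \ref{lem-mult}, an $(r_n,kn)$-ball meets at most $(Cn)^k$ $kn$-cylinders.
The limit is therefore at most $h+\frac1n\log(Cn)$ for every $n$, and equals $h$.

It also follows that an $(r_n,kn)$-ball is covered by $C_\eps(Cn)^k$
$(\eps,kn)$-balls. Hence every set $\{y:d(T^jx,T^jy)<r_n\ \forall j\geq0\}$ has
entropy at most $\frac1n\log(Cn)$, and Misiurewicz's criterion (A4) gives a
maximum measure.

Let $\mu$ be any maximum measure and let $h'>h(T,\mu,P)$. By the
Shannon--McMillan--Breiman theorem, for large $n$ a set of measure greater than
$1/2$ is covered by at most $e^{nh'}$ $n$-cylinders, hence by $C_\eps e^{nh'}$
$(\eps,n)$-balls. Katok's formula (A3) gives $h\leq h'$. Thus $h(T,\mu,P)=h$.
\end{proof}

\subsection{Lengths of Invariant Manifolds}

The \new{unstable} and \new{stable manifolds} of $x$ are the convex sets
$$
  W^u(x):=\bigcap_{n\geq0}T^nP(T^{-n}x),\qquad
  W^s(x):=\bigcap_{n\geq0}T^{-n}P(T^nx).
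$$
They satisfy
\begin{equation}\label{eq-inv}
  T^{-n}W^u(T^nx)=W^u(x)\cap P_n(x),\qquad
  T^nW^s(T^{-n}x)=W^s(x)\cap T^nP_n(T^{-n}x).
\end{equation}
If $W^u(x)$ is one-dimensional, let $e^u(x)$ be the unit vector along it with
argument in $[0,\pi)$, and let $\rho^u(x)$ be the distance from $x$ to its nearer
endpoint. Otherwise set $\rho^u(x):=0$. Define $e^s$ and $\rho^s$ likewise. These
functions are Borel: since cylinders are convex and relatively open,
$\overline{W^s(x)}$ is the decreasing intersection of the $\overline{P_n(x)}$, and
similarly for $W^u$.

\begin{lemma}\label{lem-length}
For each $\eps>0$ there is $\ell>0$ such that $\mu\{\rho^u\leq\ell\}\leq\eps$ and
$\mu\{\rho^s\leq\ell\}\leq\eps$ for all maximum measures $\mu$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\rho^u$. Let $\mu$ be a maximum measure. As
$h(T,\mu,P)>0$, the Shannon--McMillan--Breiman theorem for $T^{-1}$ gives
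$\mu(W^u(x))=0$ a.e. Distinct unstable manifolds are disjoint, so only countably
many have interior. Hence $W^u(x)$ is a segment or a point for a.e.\ $x$.

Given $n$, Lemma \ref{lem-mult} provides $\ell>0$, independent of $\mu$, such that
a segment of length at most $\ell$ inside a cell meets at most $Cn$ $n$-cylinders.
Let $X:=\{\rho^u\leq\ell\}$. For almost every unstable manifold $W$, the set
$X\cap W$ meets at most $2Cn$ $n$-cylinders. Give every $n$-cylinder the weight
$1/(2\#P_n)$, and add $1/(4Cn)$ for those that meet $X\cap W$. The total weight is
at most $1$, so the Gibbs inequality (A2) yields
$$
  nh\leq\log2+\mu(X)\log(2Cn)+(1-\mu(X))\log\#P_n.
$$
Therefore
$$
  \mu(X)\leq\frac{\log\#P_n-nh+\log(4Cn)}{\log\#P_n}.
$$
This bound does not depend on $\mu$, and it tends to $0$ as $n\to\infty$ by
Proposition \ref{prop-entropy}.
\end{proof}

In particular, $W^u(x)$ and $W^s(x)$ are non-trivial segments almost everywhere,
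for each maximum measure.

\subsection{Exponents and Angles}

We need the following case of Ruelle's inequality.

\begin{lemma}\label{lem-exp}
For each maximum measure $\mu$,
$$
  \int\log|D(x)e^u(x)|\,d\mu\geq h\quad\text{and}\quad
  \int\log|D(x)e^s(x)|\,d\mu\leq-h.
$$
\end{lemma}

\begin{proof}
Let $L(x)$ be the length of $W^u(x)$. By \eqref{eq-inv}, the proportion of $W^u(x)$
that lies in $P_1(x)$ is $L(Tx)/\bigl(L(x)\,|D(x)e^u(x)|\bigr)$. Using these
proportions as weights in (A2), we get
$$
  h\leq\int\bigl(\log|De^u|+\psi\bigr)\,d\mu,\qquad
  \psi:=\log L-\log L\circ T.
$$
The integrand is non-negative and $D$ takes finitely many values, so $\psi$ is
bounded below. Its Birkhoff averages therefore converge a.e.\ to
$\int\psi\,d\mu\in(-\infty,\infty]$. By recurrence, its Birkhoff sums
$\log L-\log L\circ T^n$ are a.e.\ bounded along a subsequence. Hence
$\int\psi\,d\mu=0$, which proves the first inequality.

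Applied to $T^{-1}$, it reads $\int\log|D(x)^{-1}e^s(Tx)|\,d\mu\geq h$. This is the
second inequality, because $D(x)e^s(x)$ is parallel to $e^s(Tx)$.
\end{proof}

Let $\alpha(x)\in[0,\pi/2]$ be the angle between the lines spanned by $e^u(x)$ and
$e^s(x)$.

\begin{proposition}\label{prop-K}
There are $\ell,\theta,c>0$ such that the set
$$
  K:=\{x:\rho^u(x)>\ell,\ \rho^s(x)>\ell,\ \alpha(x)\geq\theta\}
$$
satisfies $\mu(K)\geq c$ for all maximum measures $\mu$.
\end{proposition}

\begin{proof}
The finitely many functions $e\mapsto\log|D(x)e|$ on the unit circle are even and
smooth. Let $\Lambda>0$ be a common Lipschitz constant and set $\theta:=h/\Lambda$.
Lemma \ref{lem-exp} gives $2h\leq\Lambda\int\alpha\,d\mu$. Since $\alpha<2$,
$$
  2\theta\leq\int\alpha\,d\mu\leq\theta+2\mu\{\alpha\geq\theta\}.
$$
So $\mu\{\alpha\geq\theta\}\geq\theta/2$. Take $\ell$ from Lemma \ref{lem-length}
with $\eps=\theta/8$, and $c:=\theta/4$.
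\end{proof}

We fix $\ell,\theta,c$ and $K$. By transversality,
\begin{equation}\label{eq-point}
  W^u(x)\cap W^s(x)=\{x\}\qquad\text{for all }x\in K.
\end{equation}

\section{Construction of Strips}\label{sec-strips}

\subsection{Concatenation}

Let $\|\cdot\|$ be the maximum norm on $\RR^2$ and let $Q:=[-2,2]^2$. A
\new{coordinate system} is an affine automorphism $\phi$ of $\RR^2$. Roughly
speaking, a strip is a cylinder that crosses the unit square vertically and whose
image crosses it horizontally.

\begin{definition}
An $n$-cylinder $Z$, $n\geq1$, is an \new{$n$-strip} for $\phi$ if there is a
continuous map $\gamma:Q\to Z$ such that, for all $(a,b)\in Q$,
\begin{equation}\label{eq-strip}
  \|\phi(\gamma(a,b))-(0,b)\|\leq1\quad\text{and}\quad
  \|\phi(T^n\gamma(a,b))-(a,0)\|\leq1.
\end{equation}
The number of $n$-strips for $\phi$ is denoted by $s_n(\phi)$.
\end{definition}

\begin{lemma}\label{lem-close}
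For $j\in\ZZ/k\ZZ$, let $Z_j$ be an $n_j$-strip for $\phi$. Then there are points
$z_j\in Z_j$ such that $T^{n_j}z_j=z_{j+1}$ for all $j$.
\end{lemma}

\begin{proof}
Write
$$
  \phi(\gamma_j(a,b))=(0,b)+\eta_j(a,b),\qquad
  \phi(T^{n_j}\gamma_j(a,b))=(a,0)+\zeta_j(a,b).
$$
The maps $\eta_j,\zeta_j$ are continuous and bounded by $1$. For
$z_j=\gamma_j(a_j,b_j)$, the equations to be solved are
$$
  (a_j,-b_{j+1})=\eta_{j+1}(a_{j+1},b_{j+1})-\zeta_j(a_j,b_j),
  \qquad j\in\ZZ/k\ZZ.
$$
Each of the $2k$ unknowns occurs exactly once on the left, and the right hand sides
lie in $Q$. So this is the fixed point equation of a continuous self-map of
$[-2,2]^{2k}$. Brouwer's theorem gives a solution.
\end{proof}

\begin{corollary}\label{cor-upper}
For every $\phi$ and all $n,n_1,\dots,n_k\geq1$,
$$
  s_n(\phi)\leq e^{nh}\quad\text{and}\quad
  \#\Fix(T^{n_1+\dots+n_k})\geq s_{n_1}(\phi)\cdots s_{n_k}(\phi).
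$$
\end{corollary}

\begin{proof}
Once the lengths are fixed, distinct sequences $Z_1,\dots,Z_k$ give periodic points
$z_1$ in distinct $(n_1+\dots+n_k)$-cylinders. This proves the second inequality
and shows that $s_n(\phi)^k\leq\#P_{kn}$. Take $k$th roots, let $k\to\infty$ and use
Proposition \ref{prop-entropy}.
\end{proof}

\subsection{Strips from Returns}

\begin{lemma}\label{lem-build}
There are Borel sets $K_1,\dots,K_q$ with union $K$, coordinate systems
$\phi_1,\dots,\phi_q$ and a Borel function $N:K\to\{1,2,\dots\}$ with the following
property. If $x$ and $y=T^nx$ both belong to $K_j$ and $n\geq\max(N(x),N(y))$, then
$P_n(x)$ is an $n$-strip for $\phi_j$.
\end{lemma}

\begin{proof}
For $x\in K$, set $u(x):=\frac\ell4e^u(x)$ and $v(x):=\frac\ell4e^s(x)$, so that
$$
  x\pm4u(x)\in W^u(x)\quad\text{and}\quad x\pm4v(x)\in W^s(x).
$$
Since $\alpha\geq\theta$ on $K$, the triples $(x,u(x),v(x))$ stay in a compact set
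of affine frames of the plane. Hence there are finitely many coordinate systems
$\phi_j$, with linear parts $\phi_j'$, such that $K$ is covered by the sets $K_j$
of points $x\in K$ satisfying
\begin{equation}\label{eq-frame}
  \|\phi_j(x)\|<\tfrac15,\qquad\|\phi_j'u(x)-(1,0)\|<\tfrac15,\qquad
  \|\phi_j'v(x)-(0,1)\|<\tfrac15.
\end{equation}
Choose $\beta>0$ such that $|w|\leq\beta$ implies $\|\phi_j'w\|\leq\frac15$ for all
$j$. For $x\in K$, the segments
$$
  U_n(x):=T^{-n}W^u(T^nx)\quad\text{and}\quad V_n(x):=T^nW^s(T^{-n}x)
$$
decrease to $\{x\}$, by \eqref{eq-inv} and \eqref{eq-point}. Let $N(x)$ be the
first $n\geq1$ for which both have length at most $\beta$.

Now let $x,y,n$ be as in the statement. On $Z:=P_n(x)$, the map $T^n$ agrees with an
affine automorphism, whose linear part we call $G$. The cylinder $Z$ contains
$U_n(x)$ and $W^s(x)$, and $T^n$ maps these segments onto $W^u(y)$ and $V_n(y)$.
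Therefore
$$
  x\pm4G^{-1}u(y)\in U_n(x)\quad\text{and}\quad y\pm4Gv(x)\in V_n(y).
$$
In particular $|G^{-1}u(y)|\leq\beta$ and $|Gv(x)|\leq\beta$. For $(a,b)\in Q$, put
$$
  \gamma(a,b):=x+a\,G^{-1}u(y)+b\,v(x).
$$
This is the midpoint of $x+2aG^{-1}u(y)\in U_n(x)$ and $x+2bv(x)\in W^s(x)$. So it
lies in the convex set $Z$, and
$$
  T^n\gamma(a,b)=y+a\,u(y)+b\,Gv(x).
$$
By \eqref{eq-frame} and the choice of $\beta$, both norms in \eqref{eq-strip} are at
most $\frac15+\frac25+\frac25=1$ for $\phi=\phi_j$.
\end{proof}

\section{Analysis of Returns}\label{sec-returns}

\subsection{A Multiplicative Lower Bound}

For $E\subset M$, let $\mathcal R_n(E)$ be the set of $n$-cylinders that meet
$E\cap T^{-n}E$. The next estimate uses no geometry. It holds for any ergodic
invertible system with a finite partition $P$ such that $h(T,\mu,P)=h$.

\begin{proposition}\label{prop-count}
Let $\mu$ be a maximum measure and $E$ a Borel set with $m:=\mu(E)>0$. Then
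$$
  \liminf_{t\to0^+}\;t\sum_{n\geq1}\#\mathcal R_n(E)\,e^{-n(h+t)}\geq m^2.
$$
\end{proposition}

\begin{proof}
Write $S_nf:=f+f\circ T+\dots+f\circ T^{n-1}$. Let $I$ be the information function
of (A1). Its integral is $h$, and on each $n$-cylinder $Z$ we have
$e^{-S_nI}=\mu(Z|P^-)$ a.e. Conditioning on $P^-$ gives
$$
  \int_Ze^{S_nI}\,d\mu=\int_Z\frac{d\mu}{\mu(Z|P^-)}
  =\mu\{\mu(Z|P^-)>0\}\leq1.
$$
Summing over $Z\in\mathcal R_n(E)$, we obtain
$$
  \#\mathcal R_n(E)\geq\int_{E\cap T^{-n}E}e^{S_nI}\,d\mu.
$$

Fix $t>0$ and set $f:=I-h-t$, so that $\int f\,d\mu=-t$. For $x\in E$, let
$\tau_1(x)<\tau_2(x)<\cdots$ be the times $n\geq1$ at which $T^nx\in E$. Kac's
formula (A5) gives $\int_ES_{\tau_k}f\,d\mu=-kt$. We index the returns by their
rank $k$ instead of their time $n$, and apply Jensen's inequality for the
probability measure $m^{-1}\mu|_E$:
\begin{align*}
  \sum_{n\geq1}\#\mathcal R_n(E)\,e^{-n(h+t)}
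  &\geq\sum_{n\geq1}\int_{E\cap T^{-n}E}e^{S_nf}\,d\mu
   =\sum_{k\geq1}\int_Ee^{S_{\tau_k}f}\,d\mu\\
  &\geq\sum_{k\geq1}m\,e^{-kt/m}=\frac{m}{e^{t/m}-1}.
\end{align*}
The last expression is asymptotic to $m^2/t$ as $t\to0^+$.
\end{proof}

\subsection{Separation of Measures}

\begin{lemma}\label{lem-sep}
Let $\mu_1,\dots,\mu_r$ be distinct maximum measures and let $\eps>0$. There are
Borel sets $Y_i$ with $\mu_i(Y_i)>1-\eps$ such that, for all large $n$, no
$n$-cylinder meets two of them.
\end{lemma}

\begin{proof}
Let $\iota(x):=(P(T^nx))_{n\in\ZZ}$ be the itinerary of $x$. By \eqref{eq-point}, a
point of $K$ shares its itinerary with no other point of $M$. So each Borel set
$B\subset K$ equals $\iota^{-1}(\iota B)$, and $\iota B$ is Borel, being an injective
Borel image of a Borel set \cite[Theorem 15.1]{Kechris}. Thus $\iota_*\mu_i$
determines the restriction of $\mu_i$ to $K$. These restrictions are nonzero and
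mutually singular, so the shift-invariant measures $\iota_*\mu_i$ are distinct.

Hence there is $k$ such that the vectors $(\mu_i(Z))_{Z\in P_k}$, $1\leq i\leq r$,
are distinct. For $n>k$, the frequency vector
$$
  \Bigl(\frac1{n-k}S_{n-k}1_Z\Bigr)_{Z\in P_k}
$$
is constant on each $n$-cylinder. By the theorems of Birkhoff and Egorov, it
converges to $(\mu_i(Z))_{Z\in P_k}$ uniformly on a set $Y_i$ with
$\mu_i(Y_i)>1-\eps$. These sets have the required property.
\end{proof}

\section{Proof of the Main Results}\label{sec-main}

Let $c$ be as in Proposition \ref{prop-K}, let $K_j,\phi_j,q,N$ be as in Lemma
\ref{lem-build}, and set $m:=c/(2q)$. Every maximum measure gives mass at least
$2m$ to some $K_j$.

\subsection{Maximal Entropy Measures}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Existence was shown in Proposition \ref{prop-entropy}. Fix $j$ and let
$\mu_1,\dots,\mu_r$ be distinct maximum measures with $\mu_i(K_j)\geq2m$. Take the
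sets $Y_i$ of Lemma \ref{lem-sep} with $\eps=m$. If $N_0$ is large enough, then
$$
  E_i:=\{x\in K_j\cap Y_i:N(x)\leq N_0\}
$$
satisfies $\mu_i(E_i)\geq m$ for every $i$. For all large $n$, the families
$\mathcal R_n(E_i)$ are pairwise disjoint by Lemma \ref{lem-sep}, and they consist of
$n$-strips for $\phi_j$ by Lemma \ref{lem-build}. Corollary \ref{cor-upper} then
gives
\begin{equation}\label{eq-compare}
  \sum_{i=1}^r\#\mathcal R_n(E_i)\leq s_n(\phi_j)\leq e^{nh}
  \qquad\text{for all large }n.
\end{equation}
Multiply by $te^{-n(h+t)}$, sum over $n$ and let $t\to0^+$. The finitely many
omitted values of $n$ contribute nothing in the limit, and
$t\sum_{n\geq1}e^{-nt}\leq1$. Proposition \ref{prop-count} thus yields
$rm^2\leq1$. Since there are $q$ choices of $j$, there are at most $q/m^2$ maximum
measures.
\end{proof}

\subsection{Number of Periodic Points}

We use Schnirelmann's theorem \cite[Chapter 7]{Nathanson}: if a set of positive
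integers contains $1$ and has positive lower density, then for some $k$ every
positive integer is a sum of at most $k$ of its elements, repetitions allowed.

\begin{proof}[Proof of Proposition \ref{prop-periodic}]
Run the previous proof with a single maximum measure and set
$a_n:=s_n(\phi_j)e^{-nh}\in[0,1]$. By \eqref{eq-compare} and Proposition
\ref{prop-count},
$$
  \liminf_{t\to0^+}\;t\sum_{n\geq1}a_ne^{-nt}\geq3\kappa,
  \qquad\text{where }\kappa:=m^2/3.
$$
Let $J:=\{n\geq1:a_n\geq\kappa\}$. For an integer $R\geq1$, take
$t=R^{-1}\log(1/\kappa)$. The terms with $n\notin J$ contribute at most $\kappa$, and
so do those with $n>R$. Hence
$$
  t\sum_{n\geq1}a_ne^{-nt}\leq2\kappa+\log(1/\kappa)\,\frac{\#(J\cap[1,R])}{R}.
$$
Letting $R\to\infty$ shows that $J$ has positive lower density.

Let $k$ be given by Schnirelmann's theorem for $J\cup\{1\}$. Let $p:=\gcd J$ and
choose $n_0\geq1$ such that every multiple of $p$ from $n_0$ on is a sum of elements
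of $J$. Given a multiple $n>n_0$ of $p$, write $n-n_0$ as a sum of at most $k$
elements of $J$ plus an integer $i\in[0,k]$. Then $n_0+i$ is a multiple of $p$, so
it is a sum of at most $n_0+k$ elements of $J$. Thus $n$ is a sum of at most
$n_0+2k$ elements of $J$, and Corollary \ref{cor-upper} gives
$\#\Fix(T^n)\geq\kappa^{n_0+2k}e^{nh}$.
\end{proof}

\appendix

\section{Classical Facts on Entropy and Return Times}

Here $T$ is a homeomorphism of a compact metric space, $\mu$ is an ergodic invariant
Borel probability measure and $P$ is a finite Borel partition. The
$\sigma$-algebra $P^-:=\bigvee_{n\geq0}T^nP$ has the sets $W^u(x)$ as its atoms. For
(A1), (A5) and the Shannon--McMillan--Breiman theorem, see \cite{Petersen}.

\medbreak\noindent{\bf (A1) Information.}
Let $I:=-\sum_{Z\in P_1}1_Z\log\mu(Z|P^-)$. Then $\int I\,d\mu=h(T,\mu,P)$. Since
$T^{-j}P^-=P^-\vee P_j$, the chain rule for conditional information gives
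$$
  -\sum_{Z\in P_n}1_Z\log\mu(Z|P^-)=S_nI\quad\text{a.e.}
$$
In particular, $H_\mu(P_n|P^-)=n\,h(T,\mu,P)$.

\medbreak\noindent{\bf (A2) Gibbs inequality.}
Attach measurably to almost every atom $W$ of $P^-$ some weights $w(W,Z)\geq0$,
$Z\in P_n$, with sum at most $1$. Then
$$
  n\,h(T,\mu,P)\leq-\int\log w\bigl(W^u(x),P_n(x)\bigr)\,d\mu(x).
$$
Indeed, if $p_Z$ is the conditional probability of $Z$ on $W$, concavity of the
logarithm gives $-\sum_Zp_Z\log p_Z\leq-\sum_Zp_Z\log w(W,Z)$. Integrate and use
(A1).

\medbreak\noindent{\bf (A3) Katok's formula} \cite[Theorem 1.1]{Katok}.
If $r(\eps,n,\mu)$ is the least number of $(\eps,n)$-balls covering a set of measure
at least $1/2$, then
$$
  h(T,\mu)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log r(\eps,n,\mu).
$$

\medbreak\noindent{\bf (A4) Misiurewicz's criterion} \cite{Misiurewicz}.
Suppose that
$$
  \lim_{r\to0}\;\sup_x\;h\bigl(T,\{y:d(T^jx,T^jy)<r\ \forall j\geq0\}\bigr)=0.
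$$
Then entropy is an upper semicontinuous function of the invariant measure. By the
variational principle and the ergodic decomposition, a maximum measure exists.

\medbreak\noindent{\bf (A5) Kac's formula.}
Let $\mu(E)>0$ and let $\tau_k$ be the $k$th return time to $E$. The first return map
preserves $\mu|_E$, and $\int_ES_{\tau_1}f\,d\mu=\int f\,d\mu$ for all
$f\in L^1(\mu)$. Consequently $\int_ES_{\tau_k}f\,d\mu=k\int f\,d\mu$ for all
$k\geq1$.

\end{document}
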